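\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Exact range of the Nehari manifold method]{On the exact range of applicability\\ of the Nehari manifold method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $\lambda$ every local minimizer of $T-\lambda G$ on its Nehari set is a critical point. Il'yasov proved this on an open interval $(\lambda^*_{min},\lambda^*_{max})$ determined by the nonlinear Rayleigh quotient. For the scalar method we add the endpoints, characterize the degenerate minimizers, and give conditions under which the range extends beyond $\lambda^*_{max}$. For the problem $-\Delta_pu=\lambda|u|^{q-2}u+|u|^{\gamma-2}u$, $1<q<p<\gamma\le p^*$, in any bounded open set, we prove applicability up to an explicit variational value $\hat\lambda$. In a ball, $\hat\lambda>\lambda^*_{max}$ and the method is applicable if and only if $\lambda\le\hat\lambda$.
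\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_\lambda=T-\lambda G$ be a differentiable functional on a real Banach space $W$. The Nehari manifold method (NMM) \cite{Neh} looks for solutions of
\begin{equation}\tag{$*$}\label{eq}
D\Phi_\lambda(u)=0
\end{equation}
among the local minimizers of $\Phi_\lambda$ on the set
$$
\cN_\lambda=\{u\in W\setminus0:\ D\Phi_\lambda(u)(u)=0\}.
$$
We call such a minimizer \emph{spurious} if it does not satisfy \eqref{eq}. The \emph{range of applicability} of the method is
$$
\cA=\{\lambda\in\R:\ \Phi_\lambda\text{ has no spurious minimizer on }\cN_\lambda\}.
$$
By the Lagrange multiplier rule, $\lambda\in\cA$ whenever
\begin{equation}\tag{$**$}\label{nd}
\partial_t^2\Phi_\lambda(tu)|_{t=1}\ne0\quad\text{for all }u\in\cN_\lambda .
\end{equation}
Il'yasov \cite{Il} studied this condition by means of the nonlinear generalized Rayleigh quotient $r(u)=DT(u)(u)/DG(u)(u)$ and the extreme values
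$$
\lambda^*_{min}=\sup_{u\ne0}\inf_{t>0}r(tu),\qquad \lambda^*_{max}=\inf_{u\ne0}\sup_{t>0}r(tu).
$$
Under assumptions on the shape of $t\mapsto r(tu)$, he proved that \eqref{nd} holds between them, so that $(\lambda^*_{min},\lambda^*_{max})\subset\cA$ \cite[Theorem 4.6]{Il}. The endpoints were left open \cite[Remark 4.10]{Il}.

In the model problems \eqref{nd} fails from $\lambda^*_{max}$ on, and this value has since been regarded as the threshold of the method. Il'yasov and Silva \cite{IS}, Silva and Macedo \cite{SM}, and Ramos Quoirin and Silva \cite{RS} constructed particular solutions at this value and slightly above it, by minimizing over subsets of $\cN_\lambda$ that avoid the degenerate points. For convex-concave problems, sub- and supersolutions give positive solutions on a maximal interval \cite{ABC,GPM}. These results do not say whether an arbitrary minimizer on $\cN_\lambda$ is a solution.

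Our aim is to find where applicability actually ends. The starting point is the following observation.

\smallskip
\textit{At a degenerate minimizer the Lagrange multiplier need not vanish, but it has a sign and an a priori bound. This excludes the degenerate points which appear first.}
\smallskip

We prove that $[\lambda^*_{min},\lambda^*_{max}]\cap\R\subset\cA$ under a weaker shape assumption, and we give abstract conditions under which $\cA$ extends past $\lambda^*_{max}$. For the convex-concave problem of \cite[Example 2]{Il} with a bounded weight, we show that it always does. For the constant weight we find a new variational value $\hat\lambda(\Omega)$ such that
$$
(-\infty,\hat\lambda(\Omega)]\subset\cA\ \text{ for every }\Omega,\qquad
(-\infty,\hat\lambda(\Omega)]=\cA\ \text{ if $\Omega$ is a ball}.
$$
This covers all dimensions, all exponents up to and including the critical one, and all local minimizers, with no assumption on their sign or symmetry.

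The value $\hat\lambda$ is expressed through a family of quotients $R_\alpha$ studied by Bobkov and Tanaka \cite{BT}, who observed that the degenerate \emph{solutions} are the critical points of one member of the family. We show that spurious minimizers are critical points of the members lying on one side of it. We then estimate all these critical points by a comparison theorem modelled on Chiti's theorem for eigenfunctions \cite{Ch}.

Section 2 fixes the setting, and Section 3 contains the abstract results. Section 4 treats the convex-concave problem in a general open set. The comparison with radial solutions is proved in Section 5. In Section 6 we obtain the value $\hat\lambda$ and prove its optimality.

\medskip\noindent
{\bf Notations.} We write $\dot W=W\setminus0$. The ball in $\R^N$ with centre $0$ and radius $\rho$ is $\Bb_\rho$. Functions in $W_0^{1,p}(\Omega)$ are extended by zero, and $v^*$ is the Schwarz symmetrization of $|v|$. As usual, $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise.

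\section{Preliminaries}

We consider the scalar NMM, that is, the single constraint defining $\cN_\lambda$; the space $W$ may be a product. We assume that $T$, $G$, $u\mapsto DT(u)(u)$ and $u\mapsto DG(u)(u)$ belong to $C^1(\dot W)$, and that $DG(u)(u)>0$ on $\dot W$. Put
$$
\Psi_\lambda(u)=D\Phi_\lambda(u)(u),\qquad \Lambda(u)=\sup_{t>0}r(tu).
$$
Then $\cN_\lambda=\{r=\lambda\}$ and
\begin{equation}\label{fib}
t\,\partial_t\Phi_\lambda(tu)=\Psi_\lambda(tu)=DG(tu)(tu)\,(r(tu)-\lambda).
\end{equation}
Our shape assumption is:
\begin{quote}
{\bf (U)} \it For each $u\in\dot W$, the function $t\mapsto r(tu)$ is either strictly monotone on $(0,\infty)$, or strictly monotone in opposite senses on $(0,t_u]$ and $[t_u,\infty)$ for some $t_u>0$.
\end{quote}
In the second case we call $t_uu$ a \emph{turning point}. It is \emph{upper} if $r$ has a maximum there along the ray, and \emph{lower} otherwise. For the scalar method, the hypotheses of \cite[Theorem 4.6]{Il}, as spelled out in \cite[Remark 4.3]{Il}, imply (U). Unlike them, (U) allows critical points of $r(tu)$ which are not extrema.

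The next lemma adapts an argument for differentiating reduced functionals that is familiar from \cite{SW}.

\begin{lem}\label{lem:rays}
Assume {\rm(U)}, and let $u$ be a local minimizer of $\Phi_\lambda$ on $\cN_\lambda$. Suppose that for every $\varepsilon>0$ and every $v$ sufficiently close to $u$ there is $t$ with $|t-1|<\varepsilon$ and $tv\in\cN_\lambda$. Then $u$ satisfies \eqref{eq}. In particular, every spurious minimizer is a turning point.
\end{lem}

\begin{proof}
Fix $h\in W$ and put $v_s=u+sh$. Choose $t_s\to1$ as $s\downarrow0$ with $r(t_sv_s)=\lambda$. Since $r\in C^1$, we have $r(t_su)-\lambda=O(s)$. For small $s$ the function $r(tu)$ is monotone between $1$ and $t_s$, so $r(tu)-\lambda=O(s)$ on that whole interval. By \eqref{fib}, $\Phi_\lambda(t_su)-\Phi_\lambda(u)=o(s)$. Therefore
$$
0\le\Phi_\lambda(t_sv_s)-\Phi_\lambda(u)=\Phi_\lambda(t_sv_s)-\Phi_\lambda(t_su)+o(s)=sD\Phi_\lambda(u)(h)+o(s).
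$$
As $h$ is arbitrary, $D\Phi_\lambda(u)=0$. If $u$ is not a turning point, then $r(tu)-\lambda$ changes sign at $t=1$, and the hypothesis follows from the intermediate value theorem.
\end{proof}

\section{Applicability at and beyond the extreme values}

\begin{thm}\label{thm:closed}
Assume {\rm(U)}. If $\lambda\in\R$ and $\lambda^*_{min}\le\lambda\le\lambda^*_{max}$, then every local minimizer of $\Phi_\lambda$ on $\cN_\lambda$ satisfies \eqref{eq}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rays} we need only consider a minimizer $u$ which is a turning point. Suppose it is upper, and fix $\varepsilon\in(0,1)$. For $v$ close to $u$ we have $r((1\pm\varepsilon)v)<\min\{r(v),\lambda\}$. By (U), $r(tv)$ attains its global maximum in $(1-\varepsilon,1+\varepsilon)$, and this maximum is $\Lambda(v)\ge\lambda^*_{max}\ge\lambda$. Hence $r(tv)=\lambda$ for some $t$ in that interval, and Lemma \ref{lem:rays} applies. The case of a lower turning point is symmetric.
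\end{proof}

To go further we use that $W$ has infinite dimension. Fix $p>1$, put
$$
M_\lambda=\Phi_\lambda-\tfrac1p\Psi_\lambda,
$$
and consider the following assumption:
\begin{quote}
{\bf (K)} \it $W$ is uniformly convex and contains unit vectors $\xi_n\rightharpoonup0$ with the following property. For every $\lambda$, both $X=M_\lambda$ and $X=\Psi_\lambda-\|\cdot\|^p$ satisfy $X(v+\tau_n\xi_n)\to X(v)$ whenever $v\in\dot W$ and $|\tau_n|\le\|v\|/2$.
\end{quote}
It holds in any infinite-dimensional uniformly convex space if $T=\frac1p\|\cdot\|^p-F$ and the functionals $F$, $G$, $DF(u)(u)$, $DG(u)(u)$ are weakly sequentially continuous.

For $\lambda>\lambda^*_{min}$ all turning points on $\cN_\lambda$ are upper. So the next theorem, an exact penalization principle, describes all possible spurious minimizers for such $\lambda$.

\begin{thm}\label{thm:pen}
Assume {\rm(U)} and {\rm(K)}, and let $u\in\cN_\lambda$ be an upper turning point. Then $u$ is a local minimizer of $\Phi_\lambda$ on $\cN_\lambda$ if and only if it is a local minimizer of $\max\{\Phi_\lambda,M_\lambda\}$ in $W$. In this case
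\begin{equation}\label{mult}
D\Phi_\lambda(u)=\mu D\Psi_\lambda(u)\quad\text{for some }\mu\in[0,1/p].
\end{equation}
\end{thm}

\begin{proof}
Sufficiency is clear, since $\Phi_\lambda=M_\lambda$ on $\cN_\lambda$. Conversely, let $u$ be a local minimizer on $\cN_\lambda$. Fix a small $\varepsilon>0$, and let $v\notin\cN_\lambda$ be close to $u$.

Suppose $\Psi_\lambda(v)>0$. Since $r((1-\varepsilon)v)<\lambda<r(v)$, there is a largest $t\in(1-\varepsilon,1)$ with $tv\in\cN_\lambda$. By \eqref{fib}, $\Phi_\lambda(v)\ge\Phi_\lambda(tv)\ge\Phi_\lambda(u)$.

Suppose $\Psi_\lambda(v)<0$. Uniform convexity gives $\liminf\|u+\varepsilon\xi_n\|>\|u\|$, because otherwise a subsequence of $(\xi_n)$ would tend to zero strongly. Hence, for $v$ close enough to $u$,
$$
\liminf\Psi_\lambda(v+\varepsilon\xi_n)=\Psi_\lambda(v)+\liminf\|v+\varepsilon\xi_n\|^p-\|v\|^p>0 .
$$
For large $n$ we can thus choose $\tau_n\in(0,\varepsilon)$ with $v+\tau_n\xi_n\in\cN_\lambda$. Then
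$$
\Phi_\lambda(u)\le\Phi_\lambda(v+\tau_n\xi_n)=M_\lambda(v+\tau_n\xi_n)\to M_\lambda(v).
$$
This proves the equivalence.

It follows that $\max\{D\Phi_\lambda(u)(h),DM_\lambda(u)(h)\}\ge0$ for all $h\in W$. By separation, the segment joining $D\Phi_\lambda(u)$ and $DM_\lambda(u)$ contains $0$. This is \eqref{mult}.
\end{proof}

\begin{thm}\label{thm:beyond}
Assume {\rm(U)}, {\rm(K)} and $\lambda^*_{min}<\lambda^*_{max}<\infty$. Suppose that
\begin{enumerate}
\item every sequence of upper turning points $u_n$ with $r(u_n)\to\lambda^*_{max}$ has a subsequence converging in $\dot W$;
\item for $\lambda=\lambda^*_{max}$ no upper turning point satisfies \eqref{eq}.
\end{enumerate}
Then $[\lambda^*_{min},\lambda^*_{max}+\varepsilon]\cap\R\subset\cA$ for some $\varepsilon>0$.
\end{thm}

\begin{proof}
Otherwise there are spurious minimizers $u_n$ for some $\lambda_n\downarrow\lambda:=\lambda^*_{max}$. They are upper turning points, so we may assume $u_n\to u\neq0$. Then $r(tu)\le r(u)=\lambda$ for all $t$, and $u$ is an upper turning point.

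Suppose $Dr(u)(h)<0$ for some $h$. For small $s>0$ and all $t$ in a fixed neighbourhood of $1$ we have $r(t(u+sh))<r(tu)\le\lambda$. As in the proof of Theorem \ref{thm:closed}, this neighbourhood contains the global maximum point of $r(t(u+sh))$. Thus $\Lambda(u+sh)<\lambda^*_{max}$, which is impossible.

Hence $Dr(u)=0$, and so $D\Psi_\lambda(u)=0$. The multipliers in \eqref{mult} are bounded, so passing to the limit gives $D\Phi_\lambda(u)=0$. This contradicts (2).
\end{proof}

\section{Problem with convex-concave nonlinearity}

Let $\Omega\subset\R^N$, $N\ge1$, be a nonempty bounded open set. Let $1<q<p<\gamma\le p^*$, $\gamma<\infty$, and $0\le f\in L^\infty(\Omega)$, $f\not\equiv0$. Consider
\begin{equation}\label{P}
-\Delta_pu=\lambda|u|^{q-2}u+f|u|^{\gamma-2}u,\qquad u\in W:=W^{1,p}_0(\Omega).
\end{equation}
Put
$$
A(u)=\|u\|^p=\int|\nabla u|^p,\quad B(u)=\int|u|^q,\quad C(u)=\int f|u|^\gamma,\quad \alpha_0=\frac{\gamma-p}{\gamma-q}.
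$$
Then $\Phi_\lambda=A/p-\lambda B/q-C/\gamma$, $\Psi_\lambda=A-\lambda B-C$ and $r=(A-C)/B$.

Condition (U) holds, and all turning points are upper. The turning points on $\cN_\lambda$ are characterized by
\begin{equation}\label{turn}
\lambda B=\alpha_0A,\qquad C=(1-\alpha_0)A .
\end{equation}
Consequently, as in \cite{Il05,Il},
\begin{equation}\label{Lam}
\Lambda=\alpha_0(1-\alpha_0)^{\frac{1-\alpha_0}{\alpha_0}}\Big(\frac{A}{B^{\alpha_0}C^{1-\alpha_0}}\Big)^{1/\alpha_0},
\end{equation}
and $0<\lambda^*_{max}<\infty$ by the Sobolev inequality. Condition (K) holds also for $\gamma=p^*$: take unit vectors $\xi_n$ tending to zero uniformly, for example normalized functions $\varphi(x)\sin nx_1$ with $\varphi\in C_0^\infty(\Omega)$.

We have $M_\lambda=(\frac1p-\frac1\gamma)C-(\frac1q-\frac1p)\lambda B$, and
\begin{equation}\label{DM}
DM_\lambda(u)\ne0\quad\text{for all }u\in\dot W,\ \lambda>0 .
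\end{equation}
Indeed, otherwise $(\gamma-p)f|u|^{\gamma-1}=(p-q)\lambda|u|^{q-1}$ a.e. Since $f$ is bounded, $|u|$ would omit an interval $(0,\delta)$. Then $\min\{|u|,\delta\}\in W$ would have zero gradient, so that $u=0$.

For $\gamma<p^*$ the next result can be deduced from Theorem \ref{thm:beyond}. We give a proof that needs no strong compactness.

\begin{thm}\label{thm:strict}
For problem \eqref{P} there is $\varepsilon>0$ such that $(-\infty,\lambda^*_{max}+\varepsilon]\subset\cA$.
\end{thm}

\begin{proof}
A spurious minimizer $u$ is a turning point, so $\lambda=\Lambda(u)\ge\lambda^*_{max}$. If the theorem fails, there are spurious minimizers $u_n$ with $\lambda_n=\Lambda(u_n)\to\lambda^*_{max}$. By \eqref{turn} and the Sobolev inequality, $A(u_n)$, $B(u_n)$, $C(u_n)$ are bounded and bounded away from zero. Hence $D\log\Lambda$ is uniformly continuous on a neighbourhood of fixed radius of the set $\{u_n\}$.

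It follows that $D\log\Lambda(u_n)\to0$, since otherwise a step of fixed length would bring $\Lambda$ below its infimum. By \eqref{turn} and \eqref{Lam},
$$
D\Psi_{\lambda_n}(u_n)=\alpha_0A(u_n)\,D\log\Lambda(u_n)\to0 .
$$
Now \eqref{mult} gives $DM_{\lambda_n}(u_n)\to0$. Along a subsequence, $u_n\to u$ weakly in $W$, strongly in $L^q$ and a.e. Then $u\neq0$ and $DM_{\lambda^*_{max}}(u)=0$, contrary to \eqref{DM}.
\end{proof}

\emph{From now on $f\equiv1$.} Let $z$ be the unique positive solution of $-\Delta_pz=z^{q-1}$ in $W$, see \cite{DS}.

\begin{prop}\label{prop:large}
If $\lambda\ge\Lambda(z)$, then $\Phi_\lambda$ has a spurious global minimizer on $\cN_\lambda$.
\end{prop}

\begin{proof}
For $\mu\in[1/\gamma,1/p)$ consider
$$
\mathcal L_\mu=\Phi_\lambda-\mu\Psi_\lambda=(\tfrac1p-\mu)A-(\tfrac1q-\mu)\lambda B+(\mu-\tfrac1\gamma)C .
$$
This functional is coercive and weakly lower semicontinuous, and its infimum is negative. On nonnegative functions it is strictly convex in $u^p$ \cite{DS}, so it has a unique nonnegative minimizer $u_\mu$. If $\mu_n\to\mu$, then $(u_{\mu_n})$ is a minimizing sequence for $\mathcal L_\mu$. Hence $u_{\mu_n}\rightharpoonup u_\mu$ and $A(u_{\mu_n})\to A(u_\mu)$, so $\mu\mapsto u_\mu$ is continuous in $W$.

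Since $u_{1/\gamma}$ is a multiple of $z$ and $\lambda\ge\Lambda(z)$, we have $\Psi_\lambda(u_{1/\gamma})\le0$. Suppose that $\Psi_\lambda(u_\mu)<0$ for all $\mu$, and let $\mu\uparrow1/p$. The inequality $\mathcal L_\mu(u_\mu)<0$ bounds $B(u_\mu)$ and $C(u_\mu)$, and then $\Psi_\lambda(u_\mu)<0$ bounds $A(u_\mu)$. A weak limit point of $u_\mu$ minimizes $\mathcal L_{1/p}=M_\lambda$ over $W$. It is nonzero because $\inf M_\lambda<0$, and this contradicts \eqref{DM}.

Thus $u_\mu\in\cN_\lambda$ for some $\mu$. As $\mathcal L_\mu=\Phi_\lambda$ on $\cN_\lambda$, this point is a global minimizer there. It satisfies $D\Phi_\lambda=\mu D\Psi_\lambda$ with $\mu\neq0$. If it were a solution, we would have $DM_\lambda(u_\mu)=0$, contrary to \eqref{DM}.
\end{proof}

Following \cite{BT}, put for $\alpha\in\R$
$$
R_\alpha(u)=\frac{\|\nabla u\|_p^p}{\|u\|_q^{\alpha p}\|u\|_\gamma^{(1-\alpha)p}},\qquad e(\alpha)=\frac\alpha q+\frac{1-\alpha}\gamma-\frac1p .
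$$
The critical points of $R_\alpha$ are the nonzero solutions of
\begin{equation}\label{EL}
-\Delta_pu=\alpha\frac{A(u)}{B(u)}|u|^{q-2}u+(1-\alpha)\frac{A(u)}{C(u)}|u|^{\gamma-2}u .
\end{equation}
They are bounded by the usual regularity theory (see \cite{GV} for $\gamma=p^*$). The function $e$ is increasing, and $e(\alpha_0)=(p-q)(\gamma-p)/(pq\gamma)>0$.

\begin{lem}\label{lem:R}
{\rm(i)} Every spurious minimizer $u\in\cN_\lambda$ is a critical point of $R_\alpha$ for some $\alpha>\alpha_0$, and $\lambda=\Lambda(u)$.

{\rm(ii)} If $w$ minimizes $R_\alpha$ on $\dot W$ and $\alpha>\alpha_0$, then the turning point $u$ on the ray through $w$ is a spurious minimizer for $\lambda=\Lambda(w)$.
\end{lem}

\begin{proof}
(i) The point $u$ is a turning point, and \eqref{mult} holds with $\mu\ne0$. By \eqref{DM}, $\mu\neq1/p$. Written out, \eqref{mult} is
$$
(1-\mu p)(-\Delta_pu)=(1-\mu q)\lambda|u|^{q-2}u+(1-\mu\gamma)|u|^{\gamma-2}u .
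$$
In view of \eqref{turn}, this is \eqref{EL} with $\alpha=\alpha_0(1-\mu q)/(1-\mu p)>\alpha_0$.

(ii) On $\cN_\lambda$ put $a=\lambda B/A\in(0,1)$, so that $C=(1-a)A$ and $a(u)=\alpha_0$. With $h(a)=\frac\alpha q\log a+\frac{1-\alpha}\gamma\log(1-a)$, we have on $\cN_\lambda$
$$
\Phi_\lambda=-Ae(a),\qquad -\tfrac1p\log R_\alpha=e(\alpha)\log A+h(a)+\mathrm{const}.
$$
Hence, on $\cN_\lambda$ near $u$,
$$
\log(-\Phi_\lambda)=-\frac{\log R_\alpha}{p\,e(\alpha)}+\chi(a)+\mathrm{const},\qquad \chi(a)=\log e(a)-\frac{h(a)}{e(\alpha)} .
$$
A computation gives
$$
\chi'(a)=\Big(\frac1q-\frac1\gamma\Big)\frac{(a-\alpha)(a-\alpha_0)}{p\,a(1-a)e(a)e(\alpha)} .
$$
Since $\alpha>\alpha_0$, the function $\chi$ has a local maximum at $\alpha_0$. So $u$ is a local minimizer of $\Phi_\lambda$ on $\cN_\lambda$.

If $u$ were a solution, then by \eqref{turn} it would satisfy \eqref{EL} for both $\alpha$ and $\alpha_0$. Subtracting, we would find that $|u|$ takes only one nonzero value, which is impossible in $\dot W$.
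\end{proof}

\section{Comparison with radial solutions}

Put $g(\tau)=\tau^{q-1}+\tau^{\gamma-1}$. For $d>0$ let $u_d(\rho)$, $\rho=|x|$, be the radial solution of $-\Delta_pu=g(u)$ with $u(0)=d$. While it is positive, it is determined by
\begin{equation}\label{ode}
-u'(\rho)=\Big(\rho^{1-N}\int_0^\rho g(u(s))s^{N-1}ds\Big)^{1/(p-1)} .
\end{equation}
Near $\rho=0$ this equation is solved by contraction, and for $\rho>0$ it is a nondegenerate ordinary differential equation. Since $|u'|^{p-1}\ge\rho u^{q-1}/N$ and $q<p$, the solution has a first zero $\ell(d)<\infty$, and $u_d'(\ell(d))<0$. We extend $u_d$ by zero. Then $\ell(d)$ and $u_d\in W^{1,p}(\R^N)\cap L^\infty(\R^N)$ depend continuously on $(d,\gamma)$.

From $|u'|^{p-1}\le\rho g(d)/N$ we get, for $d\ge1$,
\begin{equation}\label{top}
u_d\ge d/2\ \text{ on }\Bb_{\rho_d},\qquad \rho_d=c\,d^{-(\gamma-p)/p},\qquad \int_{\Bb_{\rho_d}}u_d^\gamma\ge c'd^{\gamma-N(\gamma-p)/p},
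\end{equation}
where $c,c'>0$. The last exponent is positive for $\gamma<p^*$ and zero for $\gamma=p^*$.

We shall also use rescaled solutions. Put $\sigma_k=k^{p(\gamma-q)/(p-q)}$. Given $\rho_1>0$ and $t\ge0$, for each $d$ there is a unique $k\in(0,\ell(d)/\rho_1]$ such that
\begin{equation}\label{yd}
y_d(\rho):=k^{-p/(p-q)}u_d(k\rho)\quad\text{satisfies}\quad y_d(\rho_1)=t .
\end{equation}
This function solves $-\Delta_py=y^{q-1}+\sigma_ky^{\gamma-1}$ in $\Bb_{\rho_1}$. Conversely, every bounded positive radial solution of such an equation with boundary value $t$ is one of the $y_d$.

The next proof uses Pohozaev-type test functions in the linearized equation. This device is common in the theory of radial solutions; see \cite{Tang} for the present nonlinearity with $p=2$.

\begin{lem}\label{lem:mono}
{\rm(i)} For each $\rho\in(0,\infty]$, the integral $\int_{\Bb_\rho}u_d^\gamma$ is strictly increasing in $d$.

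{\rm(ii)} For $\rho<\rho_1$, $y_d(\rho)$ is nondecreasing in $d$, and strictly increasing if $t>0$.
\end{lem}

\begin{proof}
Write $u=u_d$, $\ell=\ell(d)$, $m=(p-1)\rho^{N-1}|u'|^{p-2}$, and
$$
Ly=-\rho^{1-N}(my')'-g'(u)y .
$$
The function $\phi=\partial_du_d$ satisfies $L\phi=0$ and $\phi(0)=1$. Since $g'(u)$ is integrable up to $\ell$, $\phi$ is $C^1$ up to $\ell$ and is bounded locally uniformly in $d$. Direct computation gives
$$
Lu=(p-q)u^{q-1}-(\gamma-p)u^{\gamma-1},\qquad L(\rho u')=p\,g(u).
$$
Thus $\zeta=pu-(p-q)\rho u'$, which is positive on $[0,\ell]$, satisfies $L\zeta=-p(\gamma-q)u^{\gamma-1}$. For $y=u,\rho u',\phi$ we have $my'=O(\rho^N)$ as $\rho\to0$, so Green's formula has no boundary term at the origin. Applied to $\zeta$ and $\phi$, it gives
\begin{equation}\label{wr}
\Big(\frac\phi\zeta\Big)'=-\frac{p(\gamma-q)}{m\zeta^2}\,I,\qquad I(\rho)=\int_0^\rho u^{\gamma-1}\phi\,s^{N-1}ds .
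\end{equation}

We claim that $I>0$ on $(0,\ell]$. Otherwise let $\rho_0$ be its first positive zero. Then $\phi/\zeta$ is strictly decreasing on $[0,\rho_0]$ and is negative somewhere, so $\kappa=-\phi(\rho_0)/\zeta(\rho_0)>0$. The function $\psi=\phi+\kappa\zeta$ is positive on $[0,\rho_0)$. Moreover $\psi(\rho_0)=\psi'(\rho_0)=0$ and $L\psi=-\delta u^{\gamma-1}$, where $\delta=\kappa p(\gamma-q)>0$.

Apply Green's formula to $\psi$ and $u$, and then to $\psi$ and $\rho u'$. With integrals over $(0,\rho_0)$ against $\rho^{N-1}d\rho$, we obtain
\begin{align*}
(\gamma-p)\int u^{\gamma-1}\psi&=\delta\int u^\gamma+(p-q)\int u^{q-1}\psi>\delta\int u^\gamma,\\
p\int g(u)\psi&=\frac\delta\gamma\Big(N\int u^\gamma-\rho_0^Nu(\rho_0)^\gamma\Big)\le\frac{N\delta}\gamma\int u^\gamma .
\end{align*}
Hence $p/(\gamma-p)<N/\gamma$, that is, $\gamma(N-p)>Np$. This contradicts $\gamma\le p^*$ and proves the claim.

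The derivative in $d$ of the integral in (i) is a positive multiple of $I(\min\{\rho,\ell\})$, so (i) follows. For $t>0$, differentiation of \eqref{yd} gives
$$
\partial_dy_d(\rho)=k^{-p/(p-q)}\zeta(k\rho)\Big(\frac\phi\zeta(k\rho)-\frac\phi\zeta(k\rho_1)\Big),
$$
which is positive by \eqref{wr}. The case $t=0$ follows by letting $t\downarrow0$.
\end{proof}

\begin{lem}\label{lem:min}
Let $\gamma<p^*$, $0<\rho_1<\ell(d)$, $t=u_d(\rho_1)$ and $\Bb=\Bb_{\rho_1}$. Then $u_d$ minimizes
$$
E(y)=\int_\Bb\Big(\frac{|\nabla y|^p}p-\frac{|y|^q}q\Big)
$$
among all $y\in t+W^{1,p}_0(\Bb)$ with $\int_\Bb|y|^\gamma\ge\int_\Bb u_d^\gamma$.
\end{lem}

\begin{proof}
Since $q<p$ and $\gamma<p^*$, a minimizer $y$ exists. Replacing it by $t+(y-t)^*$, we may assume that it is radial and $y\ge t$. It satisfies $-\Delta_py=y^{q-1}+\sigma y^{\gamma-1}$ with a multiplier $\sigma\ge0$, and it is bounded.

Suppose $\sigma=0$. The D\'iaz--Sa\'a inequality \cite{DS}, obtained by testing the two equations with $(y^p-u_d^p)_+/y^{p-1}$ and $(y^p-u_d^p)_+/u_d^{p-1}$, gives
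$$
0\le\int_\Bb\big(y^{q-p}-u_d^{q-p}-u_d^{\gamma-p}\big)(y^p-u_d^p)_+ .
$$
So $y\le u_d$. Since $y\ne u_d$, this violates the constraint.

Hence $\sigma>0$ and the constraint is an equality. Both $y$ and $u_d$ belong to the family \eqref{yd}, so $y=u_d$ by Lemma \ref{lem:mono}(ii).
\end{proof}

We can now prove the comparison result of Chiti type.

\begin{lem}\label{lem:chiti}
Let $v\in W^{1,p}(\R^N)\setminus0$ be bounded, nonnegative, radially nonincreasing and compactly supported. Suppose that
\begin{equation}\label{E}
\int_{\{v>t\}}|\nabla v|^p\le\int g(v)(v-t)_+\quad\text{for all }t>0,
\end{equation}
and that $\int v^\gamma\le\int u_d^\gamma$. Then $\int_{\Bb_\rho}v^\gamma\le\int_{\Bb_\rho}u_d^\gamma$ for all $\rho>0$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction.} We may assume that $\int v^\gamma<\int u_d^\gamma$, that \eqref{E} holds with a factor $\theta<1$ on the right, and that $\gamma<p^*$.

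Indeed, first increase $d$ slightly and use Lemma \ref{lem:mono}(i). Next replace $v$ by $v(\theta^{1/p}x)$ with $\theta<1$ close to $1$. Finally decrease $\gamma$ slightly. This multiplies $g$ by a factor which is uniformly close to $1$ on $(0,\sup v]$, so the first two properties persist. The conclusion passes to the limit in each of these approximations.

Write $v(0)=\sup v$, and put
$$
H_b(\rho)=\int_{\Bb_\rho}(u_b^\gamma-v^\gamma).
$$
This is increasing in $b$. By \eqref{top}, $H_b\ge0$ on $(0,\infty)$ for large $b$. Let $b$ be the least number in $[d,\infty)$ with this property. We must show that $b=d$, so suppose $b>d$.

\emph{Step 2: $b>v(0)$.} Clearly $b\ge v(0)$. Suppose that $b=v(0)$. Let $\bar v(\rho)$ be the mean of $v$ over $\Bb_\rho$, and put $\delta=\bar v(\rho)-v(\rho)$ and $p'=p/(p-1)$. For small $\rho$, \eqref{E} with $t=v(\rho)$ shows that the mean of $|\nabla v|^p$ over $\Bb_\rho$ is at most $\theta g(b)\delta$. On the other hand, $\delta$ is the mean of $|x||\nabla v|/N$. H\"older's inequality therefore gives
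$$
\delta\le\frac{\rho^{p'}}{N+p'}\Big(\frac{\theta g(b)}N\Big)^{1/(p-1)} .
$$
Since $\rho\bar v'=-N\delta$, integration yields
$$
\bar v(\rho)\ge b-\theta^{1/(p-1)}K\rho^{p'},\qquad K=\frac N{p'(N+p')}\Big(\frac{g(b)}N\Big)^{1/(p-1)} .
$$
By Jensen's inequality, the mean of $v^\gamma$ over $\Bb_\rho$ is at least $b^\gamma-\gamma b^{\gamma-1}\theta^{1/(p-1)}K\rho^{p'}$. By \eqref{ode}, the mean of $u_b^\gamma$ is $b^\gamma-\gamma b^{\gamma-1}K\rho^{p'}+o(\rho^{p'})$. Thus $H_b(\rho)<0$ for small $\rho$, a contradiction.

\emph{Step 3: a touching point.} Since $b>\max\{v(0),d\}$, for all $b'<b$ close to $b$ the function $H_{b'}$ is positive outside a fixed compact subinterval of $(0,\infty)$. By the minimality of $b$, there is $\rho_1>0$ with $H_b(\rho_1)=0$. This is a minimum point of $H_b$, and $v$ is continuous away from the origin. So $v(\rho_1)=u_b(\rho_1)=:t$. We have $t>0$, since otherwise $H_b(\infty)=H_b(\rho_1)=0$.

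Put $\Bb=\Bb_{\rho_1}$, define $E$ as in Lemma \ref{lem:min}, and let
$$
\eta(\tau)=\frac{g(\tau)(\tau-t)}p-\frac{\tau^q}q=\frac{\tau^\gamma}p-\Big(\frac1q-\frac1p\Big)\tau^q-\frac tp\big(\tau^{q-1}+\tau^{\gamma-1}\big).
$$
This is a convex function of $\tau^\gamma$. Since $H_b\ge0$ and $H_b(\rho_1)=0$, the majorization inequality of Hardy, Littlewood and P\'olya \cite{HLP} gives $\int_\Bb\eta(v)\le\int_\Bb\eta(u_b)$.

Testing the equation for $u_b$ with $(u_b-t)_+$ shows that $\int_\Bb\eta(u_b)=E(u_b)$. Also $v\not\equiv t$ in $\Bb$, because $H_b(\rho_1)=0$. So \eqref{E} with the factor $\theta<1$ gives $E(v)<\int_\Bb\eta(v)$. Hence $E(v)<E(u_b)$, contrary to Lemma \ref{lem:min}.
\end{proof}

Define $\beta$ by $e(\beta)=-1/N$. Then $R_\beta$ is invariant under all scalings $w\mapsto c_1w(c_2\,\cdot)$, $c_1,c_2>0$. Equation \eqref{EL} is invariant under these scalings too. The function $u_d$ satisfies \eqref{EL} in $\Bb_{\ell(d)}$ with
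$$
\alpha=\alpha(d):=\frac{B(u_d)}{A(u_d)}=\frac{B(u_d)}{B(u_d)+C(u_d)}\in(0,1).
$$

\begin{prop}\label{prop:key}
Let $w$ be a critical point of $R_\alpha$ in any bounded open set, and let $\alpha\ge\alpha(d)$. Then $R_\beta(w)\ge R_\beta(u_d)$. Equality implies that $\alpha=\alpha(d)$ and that $w^*$ is a scaling of $u_d$.
\end{prop}

\begin{proof}
Scale $w$ so that $B(w)=B(u_d)=:B$ and $C(w)=C(u_d)=:C$. Suppose that $\theta:=A(w)/A(u_d)\le1$. We must show that $\theta=1$, $\alpha=\alpha(d)$ and $w^*=u_d$.

Testing \eqref{EL} with $(|w|-t)_+\operatorname{sgn}w$ and using the P\'olya--Szeg\H{o} inequality, we obtain for $v=w^*$ and $t>0$
\begin{equation}\label{chain}
\int_{\{v>t\}}|\nabla v|^p\le\int_{\{|w|>t\}}|\nabla w|^p
=\theta\int g(v)(v-t)_++(\alpha-\alpha(d))A(w)J(t),
\end{equation}
where
$$
J(t)=\int_{\{v>0\}}\Big(\frac{v^q}B-\frac{v^\gamma}C\Big)\Big(1-\frac tv\Big)_+ .
$$
The first factor has integral zero, and it changes sign once, from positive to negative, as the value of $v$ increases. The second factor is nondecreasing in $v$. Hence $J(t)\le0$, and \eqref{E} holds.

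Lemma \ref{lem:chiti} and the equality $\int v^\gamma=\int u_d^\gamma$ imply that $\int\min\{v^\gamma,s\}\ge\int\min\{u_d^\gamma,s\}$ for all $s>0$. Multiply by $s^{q/\gamma-2}$ and integrate over $(0,\infty)$. The two sides become the same positive multiple of $\int v^q$ and of $\int u_d^q$, and these are equal. So equality holds for every $s$. Thus $v$ and $u_d$ are equimeasurable, that is, $v=u_d$.

Now the left side of \eqref{chain} equals $\int g(v)(v-t)_+$, while $J(t)<0$ for $0<t<d$. This forces $\theta=1$ and $\alpha=\alpha(d)$.
\end{proof}

\begin{cor}\label{cor:rad}
The map $d\mapsto\alpha(d)$ is a continuous decreasing bijection of $(0,\infty)$ onto $(0,1)$. The function $u_d$ minimizes $R_{\alpha(d)}$ on $W_0^{1,p}(\Bb_{\ell(d)})\setminus0$.
\end{cor}

\begin{proof}
If $\alpha(d)=\alpha(d')$, then Proposition \ref{prop:key}, applied in both directions, shows that $u_{d'}$ is a scaling of $u_d$. Both functions solve $-\Delta_pu=g(u)$, so the scaling is trivial and $d=d'$. Next, $C(u_d)\le d^{\gamma-q}B(u_d)$ gives $\alpha(d)\to1$ as $d\to0$.

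Suppose that $\alpha(d)\ge c>0$ along a sequence $d\uparrow\infty$. Take $y_d$ from \eqref{yd} with $\rho_1=1$ and $t=0$, so that $k=\ell(d)$. Then
$$
A(y_d)=B(y_d)+\sigma_kC(y_d)\le B(y_d)/c .
$$
Hence $(y_d)$ is bounded in $W^{1,p}_0(\Bb_1)$. By Lemma \ref{lem:mono}(ii), it is dominated by a single function in $L^\gamma$, and $C(y_d)$ is bounded away from zero. In particular $\sigma_k$, and so $k$, is bounded. Therefore
$$
\int_{\Bb_{\rho_d}}u_d^\gamma=k^{N+p\gamma/(p-q)}\int_{\Bb_{\rho_d/k}}y_d^\gamma\to0,
$$
because along subsequences either $k\to0$ or $\rho_d/k\to0$. This contradicts \eqref{top}. So $\alpha(d)\to0$ as $d\to\infty$, and the first assertion follows.

If $\gamma<p^*$, then $R_{\alpha(d)}$ has a nonnegative, radially nonincreasing minimizer in the ball. By \eqref{EL} and \eqref{ode}, it is positive in the ball and is a scaling of some $u_{d'}$ with $\alpha(d')=\alpha(d)$. Hence $d'=d$. For $\gamma=p^*$, fix $d$ and a test function in $C_0^\infty(\Bb_{\ell(d)})$, and pass to the limit from subcritical exponents in the inequality just proved. Density completes the proof.
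\end{proof}

\section{The exact extreme value in explicit variational form}

Let $d_0$ be the unique number with $\alpha(d_0)=\alpha_0$. Put
$$
U_d=u_d(\ell(d)\,\cdot)\in W_0^{1,p}(\Bb_1),\qquad U=U_{d_0},\qquad
\nu(\Omega)=\inf_{u\in W^{1,p}_0(\Omega)\setminus0}R_{\alpha_0}(u).
$$
By Corollary \ref{cor:rad}, $U$ attains $\nu(\Bb_1)$. Define
\begin{equation}\label{hat}
\hat\lambda(\Omega)=\Lambda(U)\Big(\frac{\nu(\Omega)}{\nu(\Bb_1)}\Big)^{\vartheta/\alpha_0},\qquad
\vartheta=\frac{pq\gamma}{pq\gamma+N(p-q)(\gamma-p)} .
\end{equation}
We write $\cA(\Omega)$ for the range of applicability for \eqref{P} with $f\equiv1$.

\begin{thm}\label{thm:main}
Let $N\ge1$ and $1<q<p<\gamma\le p^*$, $\gamma<\infty$.
\begin{enumerate}
\item For every bounded open set $\Omega$ and every $\lambda\le\hat\lambda(\Omega)$, each local minimizer of $\Phi_\lambda$ on $\cN_\lambda$ satisfies \eqref{P}.
\item If $\Omega$ is a ball, then a spurious minimizer exists for every $\lambda>\hat\lambda(\Omega)$. Thus
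$$
\cA(\Omega)=(-\infty,\hat\lambda(\Omega)],\qquad\text{and}\qquad\hat\lambda(\Omega)>\lambda^*_{max}.
$$
\item If $\Omega^*$ is a ball with $|\Omega^*|=|\Omega|$, then $\cA(\Omega^*)\subset\cA(\Omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\alpha_1=q\alpha_0/p$, so that $R_{\alpha_1}=A/(B^{\alpha_0}C^{1-\alpha_0})$ and $e(\alpha_1)=0$. Since $e$ is affine and $\vartheta=1/(1+Ne(\alpha_0))$, we have $\alpha_1=\vartheta\alpha_0+(1-\vartheta)\beta$. The function $\log R_\alpha$ is also affine in $\alpha$. Hence \eqref{Lam} becomes
\begin{equation}\label{interp}
\Lambda=c\,\big(R_{\alpha_0}^{\vartheta}R_\beta^{1-\vartheta}\big)^{1/\alpha_0},\qquad c=c(p,q,\gamma),\quad 0<\vartheta<1 .
\end{equation}

(1) Let $u\in\cN_\lambda$ be a spurious minimizer. By Lemma \ref{lem:R}(i), it is a critical point of $R_\alpha$ for some $\alpha>\alpha(d_0)$. Proposition \ref{prop:key} gives $R_\beta(u)>R_\beta(U)$. Since $R_{\alpha_0}(u)\ge\nu(\Omega)$, formula \eqref{interp} yields $\lambda=\Lambda(u)>\hat\lambda(\Omega)$.

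(2) For a ball $\Bb_\rho$, \eqref{interp} shows that $\hat\lambda(\Bb_\rho)=\Lambda(U(\cdot/\rho))$. The argument is the same for every radius, so let $\Omega=\Bb_1$. By Corollary \ref{cor:rad} and Lemma \ref{lem:R}(ii),
$$
\Lambda(U_d)\notin\cA(\Omega)\quad\text{for }0<d<d_0 .
$$
The function $d\mapsto\Lambda(U_d)$ is continuous and equals $\hat\lambda(\Omega)$ at $d_0$. To find its limit as $d\to0$, note that $v=u_d(d^{(p-q)/p}\,\cdot)/d$ solves
$$
-\Delta_pv=v^{q-1}+d^{\gamma-q}v^{\gamma-1},\qquad v(0)=1 .
$$
By continuous dependence, $U_d/d$ converges in $W$ to a multiple of $z$, so $\Lambda(U_d)\to\Lambda(z)$. Hence no $\lambda\in(\hat\lambda(\Omega),\Lambda(z))$ belongs to $\cA(\Omega)$. Proposition \ref{prop:large} covers $\lambda\ge\Lambda(z)$. Together with (1), this determines $\cA(\Omega)$. The inequality $\hat\lambda(\Omega)>\lambda^*_{max}$ now follows from Theorem \ref{thm:strict}.

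(3) The P\'olya--Szeg\H{o} inequality gives $\nu(\Omega)\ge\nu(\Omega^*)$. It remains to apply (1) and (2).
\end{proof}

\begin{rem}\rm
A multiple of $U$ solves \eqref{P} in $\Bb_1$ with $\lambda=\ell(d_0)^{p/\alpha_0}$ and satisfies \eqref{turn}. Hence
$$
\hat\lambda(\Bb_\rho)=\big(\ell(d_0)/\rho\big)^{p/\alpha_0}.
$$
So in a ball the method does not break down when degenerate points first appear on $\cN_\lambda$. It breaks down immediately after the unique value of $\lambda$ at which a positive radial \emph{solution} is degenerate. This value is not among those produced by the extrema of $r$ along rays in \cite[Section 3]{Il}, which for this problem are $\lambda^*_{max}$ and $+\infty$.
\end{rem}

\begin{rem}\rm
For a general open set we have proved
$$
\big(-\infty,\max\{\hat\lambda(\Omega),\lambda^*_{max}+\varepsilon\}\big]\subset\cA(\Omega)\subset(-\infty,\Lambda(z)).
$$
We do not know whether $\cA(\Omega)$ is always a half-line. The vector version of the method, also considered in \cite{Il}, is not treated here.
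\end{rem}

\end{document}
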